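\documentclass{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{hypothesis}{Hypothesis (H)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbbm 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
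\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title[On the exact long-time relaxation of the East model]{On the exact long-time relaxation of the East model, in and out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the long-time relaxation of the East model up to a factor $1+o(1)$, at every density $p\in(0,1)$. Writing $\gamma$ for the spectral gap, we show that the equilibrium spin autocorrelation is asymptotic to a positive multiple of $t^{-3/2}e^{-\gamma t}$ on $\Z$, and of $e^{-\gamma t}$ on $\Z^d$ for $d\geq2$. In particular, its decay rate is $\gamma$ in every dimension, as conjectured by Chleboun, Faggionato and Martinelli. On $\Z$, the law $t^{-3/2}e^{-\gamma t}$ also holds for a large class of initial conditions that are singular with respect to equilibrium, and all of them lead to the same Yaglom limit. As an application, we prove that after a quench from the Bernoulli measure of density $p'\neq p$, the density relaxes at rate $\gamma$ if and only if $p'\leq\sqrt p$.
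\end{abstract}

\maketitle

\section{Introduction}

Consider the East model on $\Z^d$. Every site $x$ is either filled ($\eta_x=1$) or vacant ($\eta_x=0$), and carries an independent Poisson clock of rate one. A ring at $x$ is \emph{legal} if at least one of $x+e_1,\ldots,x+e_d$ is vacant. At a legal ring, $\eta_x$ is replaced by an independent coin, equal to $1$ with probability $p$ and to $0$ with probability $q=1-p$. The process is reversible for the Bernoulli product measure $\mu$ of density $p$. It was introduced for $d=1$ in \cite{JE} as a model of glassy dynamics, and its spectral gap $\gamma$ is positive for every $p\in(0,1)$ \cite{AD,CMRT}.

Relaxation is commonly measured in two ways. In equilibrium, one studies the \emph{spin autocorrelation}
\[
C(t):=\Cov_\mu\big(\eta_0(0),\eta_0(t)\big).
\]
Out of equilibrium, one performs a \emph{quench}: the process starts from the Bernoulli measure $\nu_{p'}$ of another density $p'$, and one follows $\EE_{\nu_{p'}}[\eta_0(t)]$. Let $\tau$ be the time of the first legal ring at the origin. The spin at the origin keeps its initial value before $\tau$ and equals an independent coin afterwards, so that
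\begin{equation}\label{eq:basic}
C(t)=pq\,\PP_\mu[\tau>t]\quad\text{and}\quad \EE_{\nu_{p'}}[\eta_0(t)]-p=(p'-p)\,\PP_{\nu_{p'}}[\tau>t].
\end{equation}
Both questions therefore concern the survival probability of an absorbed Markov process with infinitely many coordinates.

The form of $C(t)$ has been investigated by approximate methods since the model was introduced \cite{JE,SE,vZS,ZJ}. At fixed density, the rigorous long-time results concern the exponential scale. Aldous and Diaconis \cite[Section 1.1, Remark 5]{AD} expected $C(t)$ to decay at rate exactly $\gamma$ when $d=1$. Chleboun, Faggionato and Martinelli \cite[Appendix]{CFM} conjectured this in every dimension and proved it for $d=1$. For the \emph{persistence function}
\[
F(t):=\PP_\mu[\eta_0(s)=\eta_0(0)\text{ for all }s\leq t],
\]
the known bound on $\Z$ is $F(t)\leq2e^{-\gamma (p\wedge q)t/4}$ (see \cite{CMRT} and \cite[Theorem 3.3]{FMRT}). Exponential convergence after a quench was proved in \cite{CMST} for $d=1$ and in \cite{Mar} for all $d$. The argument of \cite{CMST} gives an upper bound of order $e^{-\gamma t}$ for each fixed configuration with no rightmost vacancy, while the rates stated for $\nu_{p'}$ in \cite{CMST,FMRT} are at most $\gamma/2$. To our knowledge, no asymptotic equivalent was known for any of these quantities, at any density.

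Here we obtain such equivalents, and they depend on the dimension. For $d\geq2$, the gap is an isolated eigenvalue of the killed generator and the decay is purely exponential. For $d=1$, it is not an eigenvalue on $L^2$. The corresponding eigenfunction lies in $L^1\setminus L^2$, and a factor $t^{-3/2}$ appears. We also show that the gap governs a one-dimensional quench precisely when $p'\leq\sqrt p$. The identification of the equilibrium rate has a short proof (Lemma \ref{lem:bottom}). Most of the work goes into the one-dimensional prefactor and the non-equilibrium statements.

Since the killed generator has no ground state for $d=1$, we apply Perron--Frobenius arguments to a different operator. It describes the configuration behind the first vacancy, or \emph{front}, when the front is tilted to have zero speed. We prove that its spectrum starts at $\gamma$ and that its essential spectrum lies in $[2\gamma,\infty)$. Hence a surviving front behaves like a centred random walk, and $t^{-3/2}$ is the factor familiar from random walks with drift towards an absorbing barrier \cite{SVJ}.

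Several of the ingredients have precedents. The untilted front is studied in \cite{Blo,GLM}. The picture of a diffusing interface with a cost per unit time appears in work on activity large deviations \cite{BT,BLT}, and expansions in domain lengths underlie the approximations of \cite{vZS}. We use resolvent expansions at a threshold in the spirit of \cite{JK}, the exponential weights of Davies \cite{Dav}, and the distinguished zero of \cite{AD,CMST}.

The rest of the text has six sections. Section \ref{sec:main} fixes the notation and states the results (Theorems \ref{thm:one}, \ref{thm:high}, \ref{thm:noneq} and \ref{thm:quench}). Section \ref{sec:killed} locates the bottom of the spectrum of the killed generator and treats $d\geq2$. Section \ref{sec:front} analyses the front operator, and Section \ref{sec:threshold} deduces Theorem \ref{thm:one}. Section \ref{sec:zero} passes to singular initial conditions, and Section \ref{sec:quench} deals with quenches.

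\section{Main results}\label{sec:main}

We fix $p\in(0,1)$, and all constants may depend on $p$ and $d$. Let $c_x:=1-\prod_{i}\eta_{x+e_i}$, and let $\mu_x$ and $\mu_\Gamma$ denote the averages over the spin at $x$ and over the spins in $\Gamma\subset\Z^d$. The generator of the East model is $\mathcal L=-\sum_xc_x(1-\mu_x)$. We write $\gamma_d$ for its spectral gap when the dimension matters. Since $c_x\geq1-\eta_{x+e_1}$, we have $\gamma_d\geq\gamma_1>0$.

The spins in $O:=\{0,1,2,\ldots\}^d\setminus\{0\}$ evolve autonomously and, with the clock at the origin, determine $\tau$. From now on, $\eta(t)$ denotes the process on $\Omega:=\{0,1\}^O$.

\begin{notation}
We write $\HH$ for the complex space $L^2(\Omega,\mu)$, with norm $\|\cdot\|$ and inner product antilinear in the first variable. A function is \emph{local} if it depends on finitely many spins. On $\HH$ we consider the self-adjoint operators
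\[
N:=\sum_{x\in O}c_x(1-\mu_x),\qquad H_\kappa:=N+\kappa c_0\quad(0<\kappa\leq1),\qquad H:=H_1.
\]
Local functions form a core for them \cite{Lig}, and the quadratic form of $N$ is $\DD(f)=\sum_{x\in O}\mu(c_x\Var_xf)$.

When $d=1$, we have $O=\N=\{1,2,\ldots\}$. We then set $v_j:=1-\eta_j$, so that $c_j=v_{j+1}$. We denote the left shift by $\sigma$, and the position of the front by $X(\eta):=\min\{j\geq1;\ \eta_j=0\}$.
\end{notation}

Legal rings at the origin occur at rate $c_0$. Those which change a filled spin occur at rate $qc_0$, and those which change a vacant spin at rate $pc_0$. As in \cite{SE}, the Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
e^{-tH}f(\eta)=\EE_\eta[f(\eta(t));\tau>t],\qquad F(t)=p\ip{1}{e^{-tH_q}1}+q\ip{1}{e^{-tH_p}1}.
\end{equation}
The operators $e^{-tH_\kappa}$ extend to positive contractions of $L^1(\mu)$.

\begin{definition}
A probability measure $m$ on $\Omega$ is \emph{quasi-stationary with rate $\lambda$} if $\PP_m[\eta(t)\in\cdot\,,\tau>t]=e^{-\lambda t}m$ for all $t\geq0$. It is the \emph{Yaglom limit} of an initial law $\nu$ if $\PP_\nu[\eta(t)\in\cdot\mid\tau>t]$ converges weakly to $m$.
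\end{definition}

Our first theorem describes the one-dimensional model in equilibrium.

\begin{theorem}\label{thm:one}
Let $d=1$. Then the following assertions hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] There exists $A>0$ such that
\[
\frac{C(t)}{pq}=\PP_\mu[\tau>t]=A\,t^{-3/2}e^{-\gamma t}\big(1+O(t^{-1})\big).
\]
\item[(ii)] There exists a strictly positive density $h\in L^1(\mu)\setminus L^2(\mu)$ such that $h\mu$ is quasi-stationary with rate $\gamma$. The total variation distance between $\PP_\mu[\eta(t)\in\cdot\mid\tau>t]$ and $h\mu$ is $O(t^{-1})$.
\item[(iii)] If $q\leq1/2$, then $F(t)=A'\,t^{-3/2}e^{-\gamma t}(1+O(t^{-1}))$ for some $A'>0$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:threshold}. The range $q\leq1/2$ contains all positive temperatures in the usual parametrisation $q=1/(1+e^{\beta})$. Item (iii) is false for $q$ close to $1$ (see Remark \ref{rem:largeq}).

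In higher dimensions the power of $t$ disappears, and persistence decays at a strictly smaller rate.

\begin{theorem}\label{thm:high}
Let $d\geq2$. There exist $A,A',\delta>0$ and $\lambda\in(0,\gamma_d)$ such that
\[
\frac{C(t)}{pq}=\PP_\mu[\tau>t]=Ae^{-\gamma_dt}\big(1+O(e^{-\delta t})\big)\quad\text{and}\quad F(t)=A'e^{-\lambda t}\big(1+O(e^{-\delta t})\big).
\]
Moreover, $\PP_\mu[\eta(t)\in\cdot\mid\tau>t]$ converges exponentially fast in total variation to a quasi-stationary measure with a strictly positive density in $L^2(\mu)$.
\end{theorem}

We prove this in Section \ref{sec:killed}. We now return to $d=1$ and allow initial laws that are singular with respect to $\mu$.

\begin{hypothesis}
A probability measure $\nu$ on $\{0,1\}^\N$ satisfies Hypothesis (H) if there exist $\varepsilon,C,K>0$ such that:
\begin{enumerate}
\item[(H1)] $\int p^{-(1+\varepsilon)X/2}\dd\nu<\infty$; and
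\item[(H2)] $\nu(\text{there is no vacancy in }(n,Kn])\leq Ce^{-\varepsilon n}$ for every $n\in\N$.
\end{enumerate}
\end{hypothesis}

Call a configuration \emph{regular} if, for some $K$, it has a vacancy in $(n,Kn]$ for every $n\in\N$. The point mass at a regular configuration satisfies Hypothesis (H). By the Borel--Cantelli lemma, (H2) implies that $\nu$-almost every configuration is regular.

\begin{theorem}\label{thm:noneq}
Let $d=1$ and let $\nu$ satisfy Hypothesis (H). Then
\[
A(\nu):=\lim_{t\to\infty}t^{3/2}e^{\gamma t}\,\PP_\nu[\tau>t]
\]
exists and belongs to $(0,\infty)$. The Yaglom limit of $\nu$ is the measure $h\mu$ of Theorem \ref{thm:one}.
\end{theorem}

Section \ref{sec:zero} contains the proof. The last theorem, proved in Section \ref{sec:quench}, shows that the exponent $1/2$ in (H1) cannot be lowered. By \eqref{eq:basic}, it describes the density after a quench.

\begin{theorem}\label{thm:quench}
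Let $d=1$ and $p'\in[0,1)$.
\begin{enumerate}
\item[(i)] If $p'<\sqrt p$, then $t^{3/2}e^{\gamma t}\,\PP_{\nu_{p'}}[\tau>t]$ converges to a limit in $(0,\infty)$.
\item[(ii)] If $p'=\sqrt p$, there exist $c,C>0$ such that $ct^{-3/2}\leq e^{\gamma t}\,\PP_{\nu_{p'}}[\tau>t]\leq Ct$ for large $t$.
\item[(iii)] If $p'>\sqrt p$, then $\liminf_{t\to\infty}t^{-1}\log\PP_{\nu_{p'}}[\tau>t]>-\gamma$.
\end{enumerate}
\end{theorem}

\section{Killed generators}\label{sec:killed}

We begin with two standard facts. If $\Gamma+e_i\subset\Gamma$ for every $i$, the Poincar\'e inequality on $\Z^d$, applied with the spins outside $\Gamma$ held fixed, gives
\begin{equation}\label{eq:poincare}
\sum_{x\in\Gamma}\mu(c_x\Var_xf)\geq\gamma_d\|f-\mu_\Gamma f\|^2.
\end{equation}
In particular, $\ker N$ consists of the constants. By \cite[Theorem XIII.44]{RS}, the operators $e^{-tN}$ and $(N+t)^{-1}$ are therefore positivity improving for $t>0$. So is $e^{-tH_\kappa}$, because $e^{-tH_\kappa}f\geq e^{-t}e^{-tN}f$ for $f\geq0$.

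\begin{lemma}\label{lem:bottom}
For every $d\geq1$, we have $\inf\spec H=\gamma_d$.
\end{lemma}

\begin{proof}
Let $\Gamma\supset O$ be the set of lexicographically positive sites, and let $\widetilde H:=c_0+\sum_{x\in\Gamma}c_x(1-\mu_x)$ act on $L^2(\{0,1\}^\Gamma,\mu)$. For every local function $g$ of the spins in $\Gamma$,
\[
-\mathcal L\big((\eta_0-p)g\big)=(\eta_0-p)\widetilde Hg.
\]
The products $\prod_{x\in S}(\eta_x-p)$, with $S\subset\Z^d$ finite and non-empty, form an orthogonal basis of the functions of mean zero. Grouping them by the lexicographic minimum of $S$ shows that $-\mathcal L$ acts on this space as a direct sum of copies of $\widetilde H$. Hence $\inf\spec\widetilde H=\gamma_d$.

Put $\lambda:=\inf\spec H$. Since $H$ is the restriction of $\widetilde H$ to an invariant subspace, $\lambda\geq\gamma_d$. For bounded $g$, positivity gives
\[
\ip{g}{e^{-t\widetilde H}g}\leq\|g\|_\infty^2\ip{1}{e^{-t\widetilde H}1}=\|g\|_\infty^2\ip{1}{e^{-tH}1}\leq\|g\|_\infty^2e^{-\lambda t}.
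\]
Thus the spectral measure of $g$ is carried by $[\lambda,\infty)$. Bounded functions are dense, so $\gamma_d\geq\lambda$.
\end{proof}

When $d\geq2$, the cost of keeping a box filled grows with its size. This separates $\gamma_d$ from the essential spectrum.

\begin{proposition}\label{prop:highess}
Let $d\geq2$ and $0<\kappa\leq1$. Then $\inf\spec_{\mathrm{ess}}H_\kappa>\gamma_d$.
\end{proposition}

\begin{proof}
If not, Weyl's criterion gives unit vectors $f_n\to0$ weakly with $\lim_n\ip{f_n}{H_\kappa f_n}\leq\gamma_d$. Fix an integer $R>\gamma_d/(q\gamma_1)$, and let $B:=\{0,\ldots,R\}^d\setminus\{0\}$. The operator $\mu_{O\setminus B}$ has finite rank, so $\|\mu_{O\setminus B}f_n\|\to0$. By \eqref{eq:poincare}, the sites of $O\setminus B$ contribute at least $\gamma_d-o(1)$ to $\DD(f_n)$. Consequently,
\begin{equation}\label{eq:near}
\sum_{x\in B}\mu(c_x\Var_xf_n)+\kappa\mu(c_0|f_n|^2)\xrightarrow{n\to\infty}0.
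\end{equation}

The left-hand side decreases if the constraints are evaluated with all sites outside $B$ filled. It then becomes the form of a non-negative matrix acting on the spins in $B$. A function in the kernel of this matrix is invariant under legal flips and vanishes on $\{c_0=1\}$. From any vacancy in $B$, legal flips can empty a path leading to some $e_i$. Hence the kernel is supported on the event $Q$ that $B$ is completely filled, and \eqref{eq:near} implies $\|f_n\one_{Q^c}\|\to0$.

Consider the disjoint half-lines $\ell_j:=\{ie_1+je_2;\ i\geq0\}$, for $1\leq j\leq R$. The Cauchy--Schwarz inequality gives $\|\mu_{\ell_j}(f_n\one_Q)\|^2\leq p$. Using $c_x\geq1-\eta_{x+e_1}$ and the one-dimensional case of \eqref{eq:poincare}, we get
\[
\DD(f_n)\geq\gamma_1\sum_{j=1}^R\big(1-\|\mu_{\ell_j}f_n\|^2\big)\geq Rq\gamma_1-o(1).
\]
This contradicts the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
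Let $\lambda_\kappa:=\inf\spec H_\kappa$. Since $\kappa H\leq H_\kappa\leq H$, Lemma \ref{lem:bottom} gives $0<\lambda_\kappa\leq\lambda_1=\gamma_d$. By Proposition \ref{prop:highess}, $\lambda_\kappa$ is an isolated eigenvalue. The semigroup is positivity improving, so this eigenvalue is simple and has a strictly positive unit eigenfunction $h_\kappa$. Thus, for some $\delta>0$,
\[
e^{-tH_\kappa}1=e^{-\lambda_\kappa t}\big(\mu(h_\kappa)h_\kappa+O(e^{-\delta t})\big)\quad\text{in }\HH.
\]
If $\kappa<\kappa'$, testing $H_\kappa$ on $h_{\kappa'}$ yields $\lambda_\kappa\leq\lambda_{\kappa'}-(\kappa'-\kappa)\mu(c_0h_{\kappa'}^2)<\lambda_{\kappa'}$. By symmetry, $e^{-tH}1$ is the density of $\PP_\mu[\eta(t)\in\cdot\,,\tau>t]$. All the assertions now follow from \eqref{eq:basic} and \eqref{eq:FK}, with $\lambda=\lambda_{p\wedge q}$.
\end{proof}

\section{The front operator}\label{sec:front}

For the rest of the paper, $d=1$. Almost every configuration has a unique expression $1^{x-1}0\xi$ with $x\in\N$ and $\xi\in\Omega$. This defines a unitary map $U:\HH\to\ell^2(\N;\HH)$,
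\[
(Uf)_x(\xi):=(p^{x-1}q)^{1/2}f(1^{x-1}0\xi).
\]
Define $T:\HH\to\HH$ by $Tg:=\sqrt p\,v_1\,(g\circ\sigma)$. Then $T^*g(\xi)=q\sqrt p\,g(0\xi)$ and $\|T\|=\sqrt{pq}\leq1/2$. The \emph{front operator} is the self-adjoint operator on $\ell^2(\Z;\HH)$ given by
\[
(Jf)_x:=(N+q+pv_1)f_x-Tf_{x+1}-T^*f_{x-1}.
\]

From $1^{x-1}0\xi$, the front moves to $x-1$ at rate $q$ if $x\geq2$, and to $x+1$ at rate $pv_1(\xi)$. All other flips are those of $N$ acting on $\xi$. Therefore, with the convention $f_0=0$,
\begin{equation}\label{eq:jacobi}
(UH_\kappa U^{-1}f)_x=(Jf)_x+(\kappa-q)\one_{\{x=1\}}f_1,\qquad x\geq1.
\end{equation}
This computation applies to finitely supported sequences of local functions. They form a core for the right-hand side, so \eqref{eq:jacobi} is an identity of self-adjoint operators. In particular, $H_q$ is the restriction of $J$ to $\N$ with a Dirichlet boundary condition.

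The Fourier transform decomposes $J$ into the fibres
\[
J(k):=N+q+pv_1-e^{ik}T-e^{-ik}T^*,\qquad k\in[-\pi,\pi].
\]
The next proposition takes the place of compactness.

\begin{proposition}\label{prop:ess}
We have $\inf\spec J=\inf\spec H_\kappa=\gamma$ for every $\kappa\in[q,1]$. Moreover, $\spec_{\mathrm{ess}}J(k)\subset[2\gamma,\infty)$ for every real $k$.
\end{proposition}

\begin{proof}
Let $1\leq M<R$, let $f$ be a sequence supported in $(M,R]$ with entries in the domain of $N$, and put $u:=U^{-1}f$. We claim that
\begin{equation}\label{eq:split}
\ip{f}{Jf}=\DD(u)\geq\gamma(1-p^M)\|u\|^2+\gamma\|u-\mu_{[R,\infty)}u\|^2.
\end{equation}
The equality follows from \eqref{eq:jacobi}, since $u=0$ on $\{X=1\}$. By \eqref{eq:poincare}, the sites $j\geq R$ contribute at least the last term to $\DD(u)$.

For the remaining sites, let $y$ be the position of the last vacancy in $[1,R]$. On the support of $u$ it exists and exceeds $M$. Condition on $y$ and on the spins in $[y,\infty)$. The spins in $[1,y)$ keep their product law, and the terms with $j<y$ give the Dirichlet form of the East chain on $[1,y)$ with a frozen vacancy at $y$. Freezing a vacancy can only increase the Dirichlet form, so this chain has gap at least $\gamma$. Since $u$ vanishes unless $\eta_1=\cdots=\eta_M=1$, we have $\Var_{[1,y)}u\geq(1-p^M)\mu_{[1,y)}(|u|^2)$. Averaging proves \eqref{eq:split}.

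As $J$ is translation invariant, we may move any finitely supported $f$ to the right and let $M\to\infty$. This gives $J\geq\gamma$. By \eqref{eq:jacobi} and Lemma \ref{lem:bottom},
\[
\gamma\leq\inf\spec J\leq\inf\spec H_q\leq\inf\spec H_\kappa\leq\inf\spec H=\gamma.
\]

Now let $\lambda\in\spec_{\mathrm{ess}}J(k)$, and choose unit vectors $g_n\to0$ weakly with $\ip{g_n}{J(k)g_n}\to\lambda$. Apply \eqref{eq:split} with $R=2M$ to $f_x=M^{-1/2}e^{ikx}g_n\one_{(M,2M]}(x)$. The left-hand side is at most $\ip{g_n}{J(k)g_n}+1/M$. The corresponding functions $u$ are unit vectors tending weakly to zero, and $\mu_{[R,\infty)}$ has finite rank. Hence $\lambda+1/M\geq\gamma(2-p^M)$ for every $M$.
\end{proof}

\begin{proposition}\label{prop:band}
The following assertions hold.
\begin{enumerate}
\item[(i)] $\gamma$ is a simple isolated eigenvalue of $J(0)$, with a strictly positive unit eigenfunction $\varphi$.
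\item[(ii)] $\inf\spec J(k)>\gamma$ for $0<|k|\leq\pi$.
\item[(iii)] For complex $k$ near $0$, the spectrum of $J(k)$ near $\gamma$ is a single simple eigenvalue $E(k)$. The function $E$ is analytic and even, and $E(k)=\gamma+Dk^2+O(k^4)$ with $D>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The argument has three steps.

\step{1}{We construct $\varphi$.}
For real $k$, the form of $J(k)$ at $g$ is at least the form of $J(0)$ at $|g|$. Hence $\inf\spec J(0)=\inf\spec J=\gamma$. By Proposition \ref{prop:ess}, this is an isolated eigenvalue. The modulus of an eigenfunction is again a minimiser, so there is a unit eigenfunction $\varphi\geq0$. The eigenvalue equation gives $(N+2)\varphi\geq\varphi$, and thus $\varphi\geq(N+2)^{-1}\varphi>0$.

\step{2}{We prove (i) and (ii).}
Write $g^{j,a}$ for $g$ with the $j$th spin set to $a$. For real $k$, $g$ in the domain of $N$ and $w:=g/\varphi$, we claim that
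\begin{equation}\label{eq:gs}
\begin{split}
\ip{g}{(J(k)-\gamma)g}\geq{}& pq\sum_{j\geq1}\mu\big(v_{j+1}\varphi^{j,0}\varphi^{j,1}|w^{j,1}-w^{j,0}|^2\big)\\
&+q\sqrt p\int\varphi(\xi)\varphi(0\xi)\,|w(0\xi)-e^{ik}w(\xi)|^2\,\mu(\mathrm d\xi).
\end{split}
\end{equation}
By Fatou's lemma, it suffices to consider local $g$. We apply the identity
\[
|a-b|^2=\alpha\beta\Big|\frac a\alpha-\frac b\beta\Big|^2+(\alpha-\beta)\Big(\frac{|a|^2}\alpha-\frac{|b|^2}\beta\Big)
\]
to each term of $\DD(g)$, where $a,b$ are the two values of $g$ and $\alpha,\beta$ are those of $\varphi+\varepsilon$. The function $|g|^2/(\varphi+\varepsilon)$ lies in the form domain. The last terms therefore add up to $\mu(W|g|^2\varphi/(\varphi+\varepsilon))$, where
\[
W:=\frac{N\varphi}{\varphi}=\gamma-q-pv_1+\frac{T\varphi+T^*\varphi}{\varphi}\geq-1.
\]
Let $\varepsilon\to0$. By Fatou's lemma, $\DD(g)$ is at least $\mu(W|g|^2)$ plus the first term on the right of \eqref{eq:gs}. Adding $\ip{g}{(J(k)-N-\gamma)g}$ to $\mu(W|g|^2)$ gives exactly the second term. This proves the claim.

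Almost every configuration has infinitely many vacancies, and the East chain to the left of a frozen vacancy is irreducible. By Kolmogorov's zero-one law, a measurable function that is invariant under legal flips is therefore constant. If $J(k)g=\gamma g$ with $g\neq0$, then \eqref{eq:gs} forces $w$ to be constant and $e^{ik}=1$. Together with Proposition \ref{prop:ess}, this proves (i) and (ii).

\step{3}{We prove (iii).}
Analytic perturbation theory \cite[Chapter VII]{Kato} provides $E(k)$ and its rank-one Riesz projection $P(k)$. Set $\varphi_k:=P(k)\varphi$. For real $k$, complex conjugation intertwines $J(k)$ and $J(-k)$, so $E$ is even. By (ii), $D\geq0$.

Suppose that $D=0$, and put $w_k:=\varphi_k/\varphi$. Along a real sequence $k\to0$, the quotients $(w_k-1)/k$ converge almost everywhere to a finite function $\chi$. Insert $g=\varphi_k$ in \eqref{eq:gs}, divide by $k^2$ and use Fatou's lemma. The first term shows that $\chi$ is constant. The second shows that $\chi(0\xi)-\chi(\xi)=i$ almost everywhere. This is a contradiction.
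\end{proof}

\begin{remark}\label{rem:largeq}
Since $TT^*=pqv_1$, we have $\ip{g}{J(0)g}\geq\|q^{1/2}g-q^{-1/2}T^*g\|^2$. Hence $\gamma\geq(\sqrt q-\sqrt p)^2$ when $q>p$. On the other hand, Jensen's inequality and \eqref{eq:FK} give $F(t)\geq qe^{-pqt}$. For $q$ close to $1$, the persistence function thus decays at a rate smaller than $\gamma$.
\end{remark}

\section{The resolvent at the threshold}\label{sec:threshold}

For $\rho\in\mathbb R$, let $\HH_\rho$ be the space with norm $\|f\|_\rho:=\|e^{\rho X}f\|$. Fix $\rho_0\in(0,1/2)$ with $pe^{2\rho_0}<1$. For $0<\rho\leq\rho_0$, we have continuous inclusions $L^\infty(\mu)\subset\HH_\rho$ and $\HH_{-\rho}\subset L^1(\mu)$.

In this section we identify $f$ with $Uf$, so that $\|f\|_\rho^2=\sum_{x\geq1}e^{2\rho x}\|f_x\|^2$. We write $\KK_\rho\supset\HH_\rho$ for the analogous space of sequences indexed by $x\geq0$. The sequence equal to $g$ at $y$ and to zero elsewhere is denoted by $\delta_yg$.

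\begin{proposition}\label{prop:threshold}
Let $\kappa\in[q,1]$. There exists a strictly positive $\psi_\kappa\in\bigcap_{\rho>0}\HH_{-\rho}$ such that, for every $\rho>0$, $f,g\in\HH_\rho$ and $t\geq1$,
\begin{equation}\label{eq:threshold}
\big|e^{\gamma t}\ip{f}{e^{-tH_\kappa}g}-t^{-3/2}\ip{f}{\psi_\kappa}\ip{\psi_\kappa}{g}\big|\leq C_\rho\,t^{-5/2}\|f\|_\rho\|g\|_\rho.
\end{equation}
Moreover, $e^{-tH_\kappa}\psi_\kappa=e^{-\gamma t}\psi_\kappa$ in $L^1(\mu)$ for all $t\geq0$, and $\psi_\kappa\notin\HH$.
\end{proposition}

\begin{proof}
It is enough to treat small $\rho\leq\rho_0$. For $\operatorname{Re}z>0$, put
\[
G(z):=(J-\gamma+z^2)^{-1}\quad\text{and}\quad R_\kappa(z):=(H_\kappa-\gamma+z^2)^{-1}.
\]

\step{1}{We continue $G(z)$ to a neighbourhood of $z=0$.}
By Proposition \ref{prop:band}, if $\rho$ is small, then $J(k)-\gamma$ is invertible for every $k\neq0$ with $|\operatorname{Re}k|\leq\pi$ and $|\operatorname{Im}k|\leq\rho$. For small $z$, the operator $J(k)-\gamma+z^2$ is then invertible in this rectangle except at $k=\pm i\theta$. Here $\theta=\theta(z)$ is the odd analytic function determined by
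\[
E(i\theta(z))=\gamma-z^2,\qquad\theta'(0)=D^{-1/2}.
\]
It is real for real $z$. For $z>0$, the kernel of $G(z)$ is
\[
G(z)_{x,y}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{ik(x-y)}(J(k)-\gamma+z^2)^{-1}\dd k.
\]
Move the contour to $\operatorname{Im}k=\rho$, using periodicity. Since $E'(i\theta)=2iz/\theta'(z)$, the residue at $i\theta$ gives
\[
G(z)_{x,y}=\frac{\theta'(z)}{2z}e^{-\theta(x-y)}P(i\theta)+\widetilde G(z)_{x,y},
\]
where $\widetilde G(z)$ is the integral over the shifted contour. By Plancherel's theorem, $\widetilde G(z)$ is an analytic family of bounded operators on $\KK_\rho$ near $z=0$. Define
\[
(\Phi_z)_x:=e^{-\theta(z)x}\varphi_{i\theta(z)}.
\]
For $f\in\KK_\rho$ and on $x\geq0$, we have obtained
\begin{equation}\label{eq:free}
G(z)f=z^{-1}\ell_z(f)\Phi_z+\widetilde G(z)f.
\end{equation}
Here $\ell_z$ is an analytic family of bounded functionals, and $\ell_0=\ip{\Phi_0}{\cdot}/(2\sqrt D)$. Thus $G(z):\KK_\rho\to\KK_{-\rho}$ is meromorphic near $0$.

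Let $\Lambda:=(1+N)^{1/2}$. As $J(k)-N$ is bounded, $\Lambda(J(k)-\gamma+z^2)^{-1}\Lambda$ is bounded and analytic wherever the inverse exists. By the Riesz formula, the same holds for $\Lambda P(k)\Lambda$. The continuation therefore remains valid when the kernel is multiplied by $\Lambda$ on either side or on both sides.

\step{2}{We show that $R_\kappa(z):\HH_\rho\to\HH_{-\rho}$ extends analytically to $z=0$.}
Set $M(z):=\Lambda G(z)_{0,0}\Lambda$. It has a simple pole at $0$, whose residue is a positive multiple of the orthogonal projection onto $\Lambda\varphi$. For real $k$ and $0<z<1$, we have $0<J(k)-\gamma+z^2\leq3\Lambda^2$, so $M(z)\geq1/3$.

Write $M(z)$ in blocks with respect to $\Lambda\varphi$ and its orthogonal complement. Only the scalar block has a pole. The block on the complement is at least $1/3$ at $z=0$, so it has an analytic inverse near $0$. The Schur complement is a scalar function with a simple pole. It follows that $M(z)^{-1}$ is analytic near $0$.

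For $z>0$ and $f\in\HH_\rho$, we have on $x\geq1$
\begin{equation}\label{eq:dirichlet}
R_q(z)f=G(z)f-G(z)\delta_0\Lambda M(z)^{-1}\Lambda(G(z)f)_0.
\end{equation}
Indeed, the right-hand side lies in the form domain of $J$, vanishes at $x=0$, and solves the resolvent equation weakly on $x\geq1$. Hence $R_q(z)$ is meromorphic near $0$.

Since $M(z)^{-1}\geq0$ for $z>0$, formula \eqref{eq:dirichlet} also gives
\[
0\leq\ip{f}{R_q(z)f}\leq\ip{f}{G(z)f}=\frac{|\ip{\Phi_0}{f}|^2}{2\sqrt D\,z}+O(1).
\]
So the pole of $R_q(z)$ is at most simple, with residue $c\ip{\Phi_0}{\cdot}\Phi_0$ for some $c\geq0$. To see that $c=0$, note that $(J-\gamma+z^2)\Phi_z=0$ entry by entry. By \eqref{eq:jacobi}, the restriction of $\Phi_z$ to $\N$ satisfies
\begin{equation}\label{eq:jost}
(H_\kappa-\gamma+z^2)\Phi_z=f^z:=\delta_1\big(T^*\varphi_{i\theta}+(\kappa-q)e^{-\theta}\varphi_{i\theta}\big).
\end{equation}
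For $z>0$, this restriction belongs to the domain of $H_\kappa$, so $R_\kappa(z)f^z=\Phi_z$. Take $\kappa=q$, multiply by $z$ and let $z\to0$. We find $c\ip{\varphi}{T^*\varphi}=0$, and therefore $c=0$.

For general $\kappa$, put $a:=\kappa-q\geq0$. Then
\[
R_\kappa(z)f=R_q(z)f-aR_q(z)\delta_1\big(1+aR_q(z)_{1,1}\big)^{-1}(R_q(z)f)_1.
\]
This is analytic near $0$, because $R_q(0)_{1,1}\geq0$.

\step{3}{We compute the derivative at $z=0$.}
Let $z>0$ be small and $f\in\HH_\rho$. Extend $u:=R_\kappa(z)f$ by zero to $x\leq0$. Then
\[
(J-\gamma+z^2)u=\tilde f:=f-\delta_0Tu_1-(\kappa-q)\delta_1u_1.
\]
By Step 2, the map $f\mapsto\tilde f\in\KK_\rho$ is bounded and analytic near $z=0$. From \eqref{eq:free},
\begin{equation}\label{eq:outgoing}
u=\alpha_z(f)\Phi_z+\widetilde G(z)\tilde f\quad\text{on }x\geq0,
\end{equation}
where $\alpha_z(f):=\ell_z(\tilde f)/z$. At $x=0$ this reads $\alpha_z(f)\varphi_{i\theta}=-(\widetilde G(z)\tilde f)_0$. Hence the functionals $\alpha_z$ extend analytically to $z=0$.

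As $z\downarrow0$, the last term of \eqref{eq:outgoing} stays bounded in $\ell^2$, while $\sum_{x\geq1}\|(\Phi_z)_x\|^2\sim\sqrt D/(2z)$. Therefore
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dz}\ip{f}{R_\kappa(z)f}=-2z\|R_\kappa(z)f\|^2\xrightarrow{z\downarrow0}-\sqrt D\,|\alpha_0(f)|^2.
\end{equation}

Since $\theta<\rho$, formula \eqref{eq:outgoing} also shows that $e^{\theta x}u_x\to\alpha_z(f)\varphi_{i\theta}$ as $x\to\infty$. For $f=f^z$ this gives $\alpha_z(f^z)=1$, so $\alpha_0\neq0$. For $f\geq0$ we have $u\geq0$, so $\alpha_z(f)\ip{\varphi}{\varphi_{i\theta}}\geq0$ and, in the limit, $\alpha_0(f)\geq0$. We can thus define a non-negative, non-zero function $\psi_\kappa\in\HH_{-\rho}$ by
\[
\ip{\psi_\kappa}{f}=\big(D/(4\pi)\big)^{1/4}\alpha_0(f).
\]

\step{4}{We return to the semigroup.}
The function $r(z):=\ip{f}{R_\kappa(z)f}$ is analytic and bounded by $C\|f\|_\rho^2$ on a disc around $0$ that does not depend on $f$. It is real on the real axis. By Stone's formula, the spectral measure of $f$ is absolutely continuous on some fixed interval $[\gamma,\gamma+s_0^2]$. By \eqref{eq:derivative}, its density at $\gamma+s^2$ is
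\[
\frac1\pi\operatorname{Im}r(-is)=\frac{2s}{\sqrt\pi}|\ip{\psi_\kappa}{f}|^2+O\big(s^3\|f\|_\rho^2\big).
\]
The rest of the spectrum contributes at most $e^{-(\gamma+s_0^2)t}\|f\|^2$ to $\ip{f}{e^{-tH_\kappa}f}$. Since $\int_0^\infty\lambda^{1/2}e^{-\lambda t}\dd\lambda=\frac{\sqrt\pi}2t^{-3/2}$, we obtain \eqref{eq:threshold} for $f=g$, and in general by polarisation. This formula determines $\psi_\kappa\geq0$, which is therefore independent of $\rho$.

Taking $g=1$ gives
\begin{equation}\label{eq:L1}
t^{3/2}e^{\gamma t}e^{-tH_\kappa}1=\mu(\psi_\kappa)\psi_\kappa+O(t^{-1})\quad\text{in }L^1(\mu).
\end{equation}
Applying $e^{-sH_\kappa}$ and letting $t\to\infty$, we get $e^{-sH_\kappa}\psi_\kappa=e^{-\gamma s}\psi_\kappa$. In particular, $\psi_\kappa\geq e^{-H_\kappa}(\psi_\kappa\wedge1)>0$. Finally, $\ip{\psi_\kappa}{e^{-tH_\kappa}1}=e^{-\gamma t}\mu(\psi_\kappa)$, whereas $\|e^{-tH_\kappa}1\|^2=\ip{1}{e^{-2tH_\kappa}1}=o(e^{-2\gamma t})$. Hence $\psi_\kappa\notin\HH$.
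\end{proof}

We abbreviate $\psi:=\psi_1$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
The function $e^{-tH}1$ is the density of $\PP_\mu[\eta(t)\in\cdot\,,\tau>t]$. Items (i) and (ii) thus follow from Proposition \ref{prop:threshold} and \eqref{eq:L1}, with $A=\mu(\psi)^2$ and $h=\psi/\mu(\psi)$. If $q\leq1/2$, both $q$ and $p$ lie in $[q,1]$. Then \eqref{eq:FK} gives (iii), with $A'=p\mu(\psi_q)^2+q\mu(\psi_p)^2$.
\end{proof}

\section{Distinguished zeros}\label{sec:zero}

A singular initial law has no density to which Proposition \ref{prop:threshold} could be applied. We recover one by conditioning on the path of a vacancy.

Mark a vacancy of the initial configuration, at a site $Z_0\geq1$. The \emph{distinguished zero} $Z_t$ waits at its current site until the first legal ring there, and then jumps one step to the right. It always sits on a vacancy. We use the following fact from \cite{AD} and \cite[Section 3]{CMST}. Conditionally on the path $Z$, the sites to the left of $Z_t$ evolve as an East chain with a frozen vacancy at $Z_t$, and each site that $Z$ leaves receives an independent Bernoulli$(p)$ spin. The reason is that $Z$ depends neither on the clocks and coins to its left nor on the coins attached to its jumps.

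Let $\VV_n\subset\HH$ be the space of functions of $\eta_1,\ldots,\eta_n$, with $\VV_0$ the constants and $\VV_{-1}=\{0\}$. Let $\Pi_n$ be the orthogonal projection onto $\VV_n\ominus\VV_{n-1}$. For local $f$, set
\[
[f]_b^2:=\sum_{n\geq0}e^{2bn}\|\Pi_nf\|^2.
\]
Since $X\leq n+X\circ\sigma^n$ and $X\circ\sigma^n$ is independent of the first $n$ spins,
\begin{equation}\label{eq:localweight}
\|f\|_\rho\leq Ce^{\rho n}\|f\|\quad\text{for }f\in\VV_n\text{ and }0<\rho\leq\rho_0.
\end{equation}

Denote by $H^{[n]}$ the operator on $\VV_{n-1}$ obtained from $H$ by replacing $v_n$ with $1$. For every $n\geq1$ and $f\in\VV_{n-1}$,
\begin{equation}\label{eq:defect}
H^{[n]}f=Hf+(1-v_n)\Pi_{n-1}f.
\end{equation}
Thus $\ip{f}{H^{[n]}f}=\ip{f}{Hf}+p\|\Pi_{n-1}f\|^2$, and $H^{[n]}\geq\gamma$.

Suppose that the initial spins in $[1,Z_0)$ have density $u_0\in\VV_{Z_0-1}$ and are independent of the other spins. Let $u_t\in\VV_{Z_t-1}$ be the continuous solution of $\dot u_t=-H^{[Z_t]}u_t$. By the fact recalled above, $u_t\geq0$ and
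\begin{equation}\label{eq:conditional}
\EE[g(\eta(t));\tau>t\mid Z]=\ip{g}{u_t}\quad\text{for every real }g\in\VV_{Z_t-1}.
\end{equation}
The next lemma compares $u_t$ with the evolution in infinite volume.

\begin{lemma}\label{lem:duhamel}
For every path $Z$ and $b\in[0,1]$, we have $[u_t]_b\leq e^{(b^2-\gamma)t}[u_0]_b$. Moreover,
\begin{equation}\label{eq:duhamel}
u_t=e^{-tH}u_0-\int_0^te^{-(t-s)H}r_s\dd s,
\end{equation}
where $r_s:=(1-v_{Z_s})\Pi_{Z_s-1}u_s\in\VV_{Z_s}$ satisfies $\|r_s\|\leq e^{-b(Z_s-1)}e^{(b^2-\gamma)s}[u_0]_b$.
\end{lemma}

\begin{proof}
The operator $H^{[n]}$ is self-adjoint and maps $\VV_m$ into $\VV_{m+1}$. It is therefore tridiagonal with respect to the projections $\Pi_m$. If $f=\Pi_mf$ and $m\leq n-2$, then $\Pi_{m+1}H^{[n]}f=(v_{m+1}-q)f$, which has norm $\sqrt{pq}\,\|f\|$. Hence the off-diagonal part $H^{[n]}_{\mathrm{off}}$ has norm at most $1$.

Conjugating $H^{[n]}$ by $\sum_me^{bm}\Pi_m$ gives an operator whose real part is
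\[
H^{[n]}+(\cosh b-1)H^{[n]}_{\mathrm{off}}\geq\gamma-b^2.
\]
Gr\"onwall's inequality between the jumps of $Z$ proves the first assertion, and the bound on $r_s$ follows from it. By \eqref{eq:defect}, $\dot u_s=-Hu_s-r_s$, which gives \eqref{eq:duhamel}.
\end{proof}

For a deterministic initial configuration $\eta$, we always take
\begin{equation}\label{eq:start}
Z_0=X(\eta),\qquad u_0(\xi)=p^{-(Z_0-1)}\xi_1\cdots\xi_{Z_0-1}.
\end{equation}
The case $b=0$ of Lemma \ref{lem:duhamel} then yields the following variant of the bound in \cite{CMST}:
\begin{equation}\label{eq:sup}
\PP_\eta[\tau>t]\leq p^{-(X(\eta)-1)/2}e^{-\gamma t}.
\end{equation}

To control $r_s$, we need the distinguished zero to move at linear speed.

\begin{lemma}\label{lem:speed}
There exists $L>1$ with the following property. If $\eta$ has vacancies at $y<y'$ and $Z_0=y$, then $\PP_\eta[Z_t<y']\leq L^{y'-y}e^{-\gamma t/2}$ for every $t\geq0$.
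\end{lemma}

\begin{proof}
By translation, assume that $y=1$. Put $n:=y'-1$ and $m:=\lfloor t\rfloor$. If $Z_t\leq n$, then $(Z_0,Z_1,\ldots,Z_m)$ is a non-decreasing sequence in $[1,n]$. The number of such sequences is at most
\[
\binom{m+n}{n}\leq(1+\gamma/2)^{m+n}(2/\gamma)^n.
\]
Fix one of them. It prescribes at least $m-n$ unit time intervals, during each of which a specified site $j\leq n$ has no legal ring.

Condition on a second distinguished zero $Z'$, started at $y'$, and follow the density of the spins in $[1,Z'_s)$ on the event that these prescriptions hold. Its initial norm is at most $(p\wedge q)^{-n/2}$. During a prescribed interval, it evolves under the East operator in which $v_{j+1}(1-\mu_j)$ is replaced by $v_{j+1}$. This operator dominates a translate of $H^{[Z_s'-j]}$, so it is at least $\gamma$. At all other times the norm does not increase. The fixed sequence therefore has probability at most $(p\wedge q)^{-n/2}e^{-\gamma(m-n)}$. Summing over the sequences proves the lemma.
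\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noneq}]
We sample $\eta$ from $\nu$ and use \eqref{eq:start}.

\step{1}{We bound the remainder in \eqref{eq:duhamel}.}
If $Z_t\leq n$, then $Z_0\leq n$. Hence (H2) and Lemma \ref{lem:speed} give $\PP_\nu[Z_t\leq n]\leq Ce^{-\varepsilon n}+L^{Kn}e^{-\gamma t/2}$. Taking $n$ to be a small multiple of $t$, we find $\delta>0$ such that $\PP_\nu[Z_t\leq\delta t]\leq Ce^{-\delta t}$ for all $t\geq0$.

Put $W:=p^{-Z_0/2}e^{2\rho Z_0}$, so that $[u_0]_{2\rho}\leq W$. By (H1), there exists $r>1$ such that $W$ is bounded in $L^r(\nu)$, uniformly in small $\rho$. By H\"older's inequality, for all sufficiently small $\rho>0$,
\begin{equation}\label{eq:speed}
\EE_\nu[We^{-\rho Z_t}]\leq Ce^{-\rho\delta t}+Ce^{-(1-1/r)\delta t}\leq Ce^{-5\rho^2t}.
\end{equation}
Fix such a $\rho\leq\rho_0$. Lemma \ref{lem:duhamel} with $b=2\rho$ and \eqref{eq:localweight} give
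\begin{equation}\label{eq:remainder}
\|u_0\|_\rho\leq CW\quad\text{and}\quad e^{\gamma s}\|r_s\|_\rho\leq CWe^{4\rho^2s-\rho Z_s}.
\end{equation}
In particular, $e^{\gamma s}\EE_\nu\|r_s\|_\rho\leq Ce^{-\rho^2s}$.

\step{2}{We show that the limit exists.}
Let $g\in\VV_m$ be real. By \eqref{eq:conditional}, the difference between $\EE_\nu[g(\eta(t));\tau>t]$ and $\EE_\nu\ip{g}{u_t}$ is at most
\[
2\|g\|_\infty\EE_\nu\big[\|u_t\|;Z_t\leq m\big]\leq C_g\,e^{-(\gamma+5\rho^2)t}.
\]
By Proposition \ref{prop:threshold} and the inequality $t\leq(1+s)(1+t-s)$,
\[
t^{3/2}e^{\gamma t}\big|\ip{g}{e^{-(t-s)H}r_s}\big|\leq C_g(1+s)^{3/2}e^{\gamma s}\|r_s\|_\rho\quad\text{for }0\leq s\leq t.
\]
By Step 1, we may apply dominated convergence in \eqref{eq:duhamel}. This gives
\begin{equation}\label{eq:limit}
t^{3/2}e^{\gamma t}\,\EE_\nu[g(\eta(t));\tau>t]\xrightarrow{t\to\infty}\ip{g}{\psi}\,\EE_\nu[Y],
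\end{equation}
where $Y$ is the integrable random variable
\[
Y:=\ip{\psi}{u_0}-\int_0^\infty e^{\gamma s}\ip{\psi}{r_s}\dd s.
\]
Pairing \eqref{eq:duhamel} with the eigenfunction $\psi$ shows that $Y=\lim_te^{\gamma t}\ip{\psi}{u_t}\geq0$ almost surely.

\step{3}{We show that $\EE_\nu[Y]>0$.}
It suffices to prove that $\PP_\eta[Y>0]>0$ for every regular $\eta$. Fix such an $\eta$, with constant $K$. As $Y$ does not depend on $\rho$, we may take $\rho$ small in terms of $\eta$. By \eqref{eq:remainder},
\[
Y\geq\ip{\psi}{u_0}-C_\eta I,\qquad I:=\int_0^\infty e^{4\rho^2s-\rho Z_s}\dd s.
\]
Since $\ip{\psi}{u_0}>0$, it is enough to show that $I$ is arbitrarily small with positive probability.

Let $a\in(0,1)$, and let $n>Z_0$ be a vacancy of $\eta$. Let $\mathcal A$ be the event that, during $[0,a]$, the rings in $[Z_0,n]$ occur exactly at the sites
\[
n-1,\ n-2,\ \ldots,\ Z_0+1,\ Z_0,\ Z_0+1,\ \ldots,\ n-1,
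\]
in this order, and that all their coins equal $0$. This event has positive probability, and $Z_a=n$ on it.

We claim that, for all $m\in\N$ and $s\geq0$,
\[
\PP_\eta[Z_{a+s}\leq m\mid\mathcal A]\leq e^LL^{Km}e^{-\gamma s/2}.
\]
The probability vanishes if $m<n$. Otherwise, start a distinguished zero $Z'$ from a vacancy of $\eta$ in $(m,Km]$. It is independent of $\mathcal A$, and $Z'_a-Z'_0$ is dominated by a Poisson variable of mean one. The Markov property at time $a$ and Lemma \ref{lem:speed} bound the probability by $\EE[L^{Z_a'}]e^{-\gamma s/2}$. This proves the claim.

As in Step 1, it follows for small $\rho$ that
\[
\EE_\eta[e^{-\rho Z_{a+s}}\mid\mathcal A]\leq\min\{e^{-\rho n},Ce^{-5\rho^2s}\},
\]
where neither $\rho$ nor $C$ depends on $a$ or $n$. By dominated convergence, $\EE_\eta[I\mid\mathcal A]\leq ae^{4\rho^2}+o(1)$ as $n\to\infty$. Since $a$ is arbitrary, Step 3 is complete.

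\medskip
Taking $g=1$ in \eqref{eq:limit} gives $A(\nu)=\mu(\psi)\EE_\nu[Y]\in(0,\infty)$. Taking ratios gives $\EE_\nu[g(\eta(t))\mid\tau>t]\to\mu(gh)$ for every local $g$. This is the asserted weak convergence.
\end{proof}

\section{Quenches from product measures}\label{sec:quench}

Under $\nu_{p'}$, placing the front at distance $x$ costs a factor of order $(p')^x$. By \eqref{eq:sup}, the gain in survival probability is at most of order $p^{-x/2}$. The next lemma shows that this gain is nearly attained at a distance proportional to $t$, which explains the threshold $\sqrt p$.

\begin{lemma}\label{lem:far}
Let $\theta>0$ be sufficiently small. For every sufficiently large $t$, there exists an integer $x\geq D\theta t/8$ such that
\[
\PP_\mu[\tau>t\mid X(\eta(0))=x]\geq\mu(X=x)^{-1/2}e^{-\gamma t-32\theta^2t}.
\]
\end{lemma}

\begin{proof}
Let $|a|\leq\rho_0$. By \eqref{eq:jacobi}, conjugating $H$ by $e^{aX}$ only multiplies $T$ and $T^*$ by $e^{-a}$ and $e^a$. The result is a bounded perturbation of $H$, with real part at least $\gamma-2\|T\|(\cosh a-1)\geq\gamma-a^2$. It generates $e^{aX}e^{-tH}e^{-aX}$, as one sees by first replacing $X$ with $X\wedge n$. Hence
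\begin{equation}\label{eq:davies}
\|e^{-tH}f\|_a\leq e^{(a^2-\gamma)t}\|f\|_a.
\end{equation}

Write $\theta=\theta(z)$ with $z>0$, and take it so small that $4\theta\leq\rho_0$ and $2z^2\geq D\theta^2$. With the notation of \eqref{eq:jost} for $\kappa=1$, set
\[
\Psi:=\Phi_{-z}-R_1(z)f^{-z}\in\HH_{-2\theta}.
\]
This function is non-zero, because $\Phi_{-z}\notin\HH$. By \eqref{eq:jost}, $e^{-2\theta X}\Psi$ is an eigenvector of $e^{-2\theta X}He^{2\theta X}$ with eigenvalue $\gamma-z^2$. Thus $e^{-tH}\Psi=e^{(z^2-\gamma)t}\Psi$. With $s_t:=e^{-tH}1$, we obtain
\[
e^{(z^2-\gamma)t}\mu(|\Psi|)\leq\ip{s_t}{|\Psi|}\leq\|s_t\|_{2\theta}\|\Psi\|_{-2\theta}.
\]

Put $a_x:=e^{\gamma t}\|(Us_t)_x\|$. The last inequality and \eqref{eq:davies} give
\[
\sum_xe^{4\theta x}a_x^2\geq c\,e^{D\theta^2t},\qquad\sum_xa_x^2\leq1,\qquad\sum_xe^{8\theta x}a_x^2\leq Ce^{32\theta^2t}.
\]
In the first sum, the terms with $x<D\theta t/8$ contribute at most $e^{D\theta^2t/2}$, and those with $x>8\theta t$ contribute at most $C$. At most $8\theta t$ terms remain. For large $t$, one of them is at least $1$, and for this index $a_x^2\geq e^{-32\theta^2t}$.

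Finally, \eqref{eq:sup} gives $0\leq(Us_t)_x\leq e^{-\gamma t}$. Therefore
\[
\mu(X=x)^{1/2}\mu(s_t\mid X=x)=\mu\big((Us_t)_x\big)\geq e^{\gamma t}\|(Us_t)_x\|^2=e^{-\gamma t}a_x^2,
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quench}]
Write $\nu=\nu_{p'}$. This measure satisfies (H2) with $K=2$, and it satisfies (H1) when $p'<\sqrt p$. Item (i) is thus a case of Theorem \ref{thm:noneq}.

Suppose that $p'=\sqrt p$. Almost every configuration is regular, so Theorem \ref{thm:noneq} for point masses and Fatou's lemma give the lower bound in (ii). The upper bound follows from \eqref{eq:sup}, since
\[
\PP_\nu[\tau>t]\leq\sum_{x\geq1}\min\{p^{(x-1)/2},e^{-\gamma t}\}\leq Cte^{-\gamma t}\quad\text{for }t\geq1.
\]

Suppose now that $p'>\sqrt p$. Take $\theta$, $t$ and $x$ as in Lemma \ref{lem:far}, and let $n\in\N$. Let $\tilde\nu$ be the product measure under which $X=x$, the next $n$ spins have density $p$, the site $x+n+1$ is vacant, and all later spins have density $p'$. With $\beta:=(1-p')/q<1$, we have
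\begin{equation}\label{eq:domination}
\nu\geq(p')^{x-1}(1-p')^2\beta^n\,\tilde\nu.
\end{equation}

Under $\tilde\nu$, start the distinguished zero at $Z_0=x+n+1$. Then $u_0=\one_{\{X=x\}}/\mu(X=x)$ belongs to $\VV_x$. Hence $\|u_0\|=\mu(X=x)^{-1/2}$ and $[u_0]_b\leq e^{bx}\|u_0\|$.

The law of $Z_s-Z_0$ depends on neither $x$ nor $n$. Apply \eqref{eq:speed} to the initial law with a vacancy at $1$ followed by independent spins of density $p'$, which satisfies Hypothesis (H). We obtain $b\in(0,1)$ and $C$, depending only on $p$ and $p'$, such that $\EE_{\tilde\nu}[e^{-b(Z_s-Z_0)}]\leq Ce^{-5b^2s}$. Lemma \ref{lem:duhamel} now gives
\[
\EE_{\tilde\nu}\|r_s\|\leq Ce^{-bn}e^{-(\gamma+4b^2)s}\|u_0\|.
\]
By \eqref{eq:conditional}, \eqref{eq:duhamel} and Lemma \ref{lem:far},
\[
\PP_{\tilde\nu}[\tau>t]\geq\ip{1}{e^{-tH}u_0}-\int_0^te^{-\gamma(t-s)}\EE_{\tilde\nu}\|r_s\|\dd s\geq e^{-\gamma t}\|u_0\|\big(e^{-32\theta^2t}-Ce^{-bn}\big).
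\]
Choose $n=\lceil33\theta^2t/b\rceil$, so that the last term is negligible. Since $\|u_0\|\geq p^{-(x-1)/2}$ and $x\geq D\theta t/8$, inequality \eqref{eq:domination} yields
\[
\liminf_{t\to\infty}\frac1t\log\PP_\nu[\tau>t]\geq-\gamma+\frac{D\theta}8\log\frac{p'}{\sqrt p}-\theta^2\Big(32+\frac{33}b\log\frac1\beta\Big).
\]
The right-hand side exceeds $-\gamma$ when $\theta$ is small, and (iii) follows.
\end{proof}

\end{document}
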